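# Fréchet distribution of the first gap in the Griffiths phase of interacting random quantum chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the random $q$-state quantum Potts chain in its paramagnetic Griffiths phase. For $q\ge3$ this model does not reduce to free fermions, and its gap distribution has been known only from the strong disorder renormalization group and from numerics. We prove that the dynamical exponent $z$ exists and that the scaled gap $\epsilon L^z$ converges to the Fréchet distribution, with no logarithmic correction to the scaling. The proof covers power-law disorder at any fixed scaled distance from criticality once the disorder is strong enough, and uniform disorder once the transverse field is large enough. The same law follows for the randomly dimerized Heisenberg chain. The main tool is a factorization of the many-body gap of a rare region at a site with a small transverse field.

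## I. Introduction

A disordered quantum magnet can be gapless far from its critical point. A rare stretch in which the couplings dominate the transverse fields acts as one large spin, whose tunnelling splitting is exponentially small in its length. Such stretches cause the Griffiths–McCoy singularities [1,2]. In a chain of $L$ sites they produce a gap $\epsilon\sim L^{-z}$, with a nonuniversal dynamical exponent $z$.

Juhász, Lin and Iglói [3] proposed that the distribution of this gap is universal. In terms of $u=u_0\epsilon L^z$ it should have the Fréchet form of extreme value statistics,

$$\tilde P_1(u)=\frac1z\,u^{1/z-1}\exp(-u^{1/z}).\tag{1}$$

Their evidence came from the strong disorder renormalization group (RG) and from numerics. One of their interacting examples is the random quantum Potts chain,

$$H=\sum_{i=1}^{L-1}\lambda_i\,[1-\delta(s_i,s_{i+1})]+\sum_{i=1}^{L}h_i(1-\Pi_i),\qquad \Pi_i=\frac1q\sum_{k=0}^{q-1}M_i^k ,\tag{2}$$

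where $s_i\in\{1,\dots,q\}$ and $M_i$ shifts $s_i$ cyclically. We take independent couplings and fields with

$$\mathbb P(\lambda_i\le x)=\mathbb P(h_i\le h_0x)=x^{1/D},\qquad 0\le x\le1,\quad D\ge1 .\tag{3}$$

The case $D=1$ is the uniform disorder of Ref. [3]. The paramagnetic side of the self-dual point is $h_0>1$.

For $q=2$ the chain is a free-fermion system and much is known. Its dynamical exponent $z_{\rm I}(h_0)$ solves $[(\lambda/h)^{1/z}]_{\rm av}=1$ [4], which here reads $h_0^{1/z}(1-D^2/z^2)=1$. Close to criticality, Eq. (1) follows from the RG solution of Fisher and Young [5]. Iglói and Kovács [6] derived it throughout the Griffiths phase by relating the single-particle levels to Kesten variables [7], and finite-size corrections were studied numerically in Ref. [8].

For $q\ge3$ there is no single-particle problem. The available results on the gap rely on RG decimation and numerics [3,9,10]. Rigorous work on random transverse fields gives bounds on correlations [11,12]. To our knowledge, Eq. (1) has not been established for any chain that is not a free-fermion system. We prove the following for the gap $\epsilon_L$ of the Hamiltonian (2).

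**Theorem.** *There is an absolute constant $K$ with the following property. Let $q\ge2$, $h_0>1$ and*

$$\ln h_0\,\min\{1,\ (\ln h_0)/D\}\ \ge\ K\ln(2q).\tag{4}$$

*Then there are $z,u_0>0$ such that*

$$\sup_{u\ge0}\Big|\,\mathbb P(u_0\epsilon_LL^z>u)-e^{-u^{1/z}}\Big|=O\big((\ln L)^{-1/100}\big).\tag{5}$$

*Moreover, $z_{\rm I}(2qh_0)\le z\le z_{\rm I}(h_0/2q)$.*

Condition (4) holds for every fixed value of $(\ln h_0)/D>0$ once $D$ is large. It also holds for uniform disorder once $h_0$ is large. Since $z_{\rm I}>D$, the gap comes from extended rare regions rather than from the smallest single field.

The proof uses the space-time random-cluster representation [12–14]. Cutting a long path at bottlenecks is an idea of Ornstein–Zernike theory [15], and our local replacements of the disorder are in the spirit of Kesten's pattern theorem [16].

The paper is organized as follows. In Sec. II we study one rare region and show that its gap factorizes. In Sec. III we determine the typical shape of the rare regions and the tail of their gaps. The theorem and its consequence for the Heisenberg chain are obtained in Sec. IV. Sec. V is a discussion.

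## II. Excitation energy of a single rare region

We divide $H$ by $h_0$, so that all $\lambda_i,h_i\le1$. For an interval $I$ with free ends, $\epsilon(I)$ denotes the gap and $X(I)=-\ln\epsilon(I)$. Constants $C,c>0$ may depend on $q,D,h_0$.

### A. Random-cluster representation

Each site $i$ carries a vertical time line. *Deaths* break this line at rate $h_i/q$, and *bridges* join lines $i$ and $i+1$ at rate $\lambda_i$. Every configuration receives an extra factor $q$ per cluster.

Open paths follow lines and bridges and avoid deaths. Dual paths follow the lines $i+\frac12$, avoid bridges, and cross site lines at deaths. The dual lines beyond the ends of $I$ are its left and right *exterior*.

Let $\phi_I$ be the stationary measure on $I\times\mathbb R$. For a time interval $W$, let $\phi_I^W$ be the measure on $I\times W$ with top and bottom wired separately. The event $\mathcal V$ of an open vertical crossing of $I\times W$ fails exactly when this rectangle contains a *cut*, that is, a dual path joining the two exteriors.

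We use the FKG inequality, the domain Markov property, and monotonicity in rates and boundary conditions [14]. Given the rest of the configuration, a death occurs at rate $h_i$ if it splits a cluster and at rate $h_i/q$ otherwise. We call the resulting identity for sums over deaths the Mecke formula. Bridges similarly occur at rate $\lambda_i/q$ or $\lambda_i$. Hence, in any region and conditionally on everything outside it, the measure lies between two independent percolation models. Their (bridge, death) rates are $(\lambda/q,h)$ and $(\lambda,h/q)$.

**Lemma 1.** *The probability $\phi^W_I(\mathcal V)$ is submultiplicative in $|W|$. With $\epsilon=\epsilon(I)$,*

$$\phi_I(\mathcal V)\le|I|^2e^{-\epsilon|W|},\qquad e^{-\epsilon|W|}\le\phi_I^W(\mathcal V)\le q^{|I|}e^{-\epsilon|W|}.$$

*In particular, $X(I)$ increases when $I$ is enlarged or a field is lowered.*

*Proof.* Wiring an intermediate time slice gives submultiplicativity. Connection probabilities are correlations of $e^{2\pi is_j/q}$, which has mean zero, and this gives the first bound.

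Let $Z_{ab}$ be the matrix element of $e^{-|W|H}$ between monochrome states of colours $a$ and $b$. Then

$$\phi_I^W(\mathcal V)=\frac{Z_{11}-Z_{12}}{Z_{11}+(q-1)Z_{12}}.$$

The numerator is at most $e^{-|W|(E_0+\epsilon)}$. The denominator is at least $q^{-|I|}e^{-|W|E_0}$, because monochrome configurations are the most probable ones in the ground state.

Finally, fixing the spins at the bottom conditions the wired measure on a decreasing event. The standard coupling that explores the cluster of the bottom [17] shows that the law of the spins at the top depends on them by at most $2\phi_I^W(\mathcal V)$ in total variation. Thus $e^{-\epsilon|W|}\le4\phi_I^W(\mathcal V)$, and submultiplicativity removes the factor 4. ∎

### B. Comparison with the Ising chain

Put $\gamma=\ln(2q)$. We assign the step $-\ln h_i\pm\gamma$ to site $i$ and the step $\ln\lambda_i$ to bond $i$. A *stretch* $J$ is a run of consecutive sites and bonds, and $|J|$ is its number of sites. Let $S^\pm(J)$ be the sum of its steps, and define

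$$A^\pm(J)=\max_{J'\subset J}S^\pm(J'),\qquad B(J)=\max_{J'\subset J}\,[-S^-(J')].$$

These are the largest ascents and the largest descent in $J$.

**Lemma 2.** *Conditionally on anything outside $J\times W$, and also in both percolation models, crossings of $J\times W$ satisfy*

$$\begin{aligned}
P(\text{open vertical})&\le C|J|^2\exp\big(-c|W|e^{-A^+(J)}/|J|\big), & P(\text{dual horizontal})&\le C|W|e^{-A^-(J)},\\
P(\text{dual vertical})&\le C|J|^2\exp\big(-c|W|e^{-B(J)}/|J|\big), & P(\text{open horizontal})&\le C|W|e^{S^+(J)}.
\end{aligned}$$

*Furthermore,*

$$A^-(I)-C\le X(I)\le A^+(I)+\ln|I|+C.\tag{6}$$

*Proof.* For $q=2$ the gap is the smallest singular value of the bidiagonal matrix with entries $h_i,\lambda_i$ [18]. The entries of its inverse have moduli $\lambda_i\cdots\lambda_{j-1}/(h_i\cdots h_j)$. So the inverse gap lies between the largest of these and $|J|$ times the largest.

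The upper percolation model is dominated by the stationary Ising measure with couplings and fields $(2\lambda,h/q)$. The lower one dominates the wired Ising measure with $(\lambda/q,2h)$. Lemma 1 now gives the first row and Eq. (6). The second row follows by planar duality, which exchanges bridges and deaths. ∎

### C. Scales and loss of memory

Put $\kappa=1/D$, $\theta_+=1/z_{\rm I}(h_0/2q)$ and $\vartheta=1/z_{\rm I}(2qh_0)$. These satisfy

$$[(\lambda e^{\gamma}/h)^{\theta_+}]_{\rm av}=[(\lambda e^{-\gamma}/h)^{\vartheta}]_{\rm av}=1.$$

The number $\sigma=D\vartheta<1$ solves $-\sigma^{-1}\ln(1-\sigma^2)=(\ln h_0+\gamma)/D$. The left side is convex and vanishes at zero. Since $\gamma\le\frac13\ln h_0$ by (4), it follows that

$$\sigma\ge\tfrac12\min\{1,(\ln h_0)/D\},\qquad\theta_+\ge\vartheta/2,\qquad[(\lambda e^{-\gamma}/h)^{\vartheta/2}]_{\rm av}\le h_0^{-\vartheta/4}.\tag{7}$$

Let $T$ be a large integer, eventually of order $\ln L$. Let $K_0\ge100$ be an absolute constant, fixed in Sec. III B. We set

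$$\ell=T^4,\qquad n=T^5,\qquad R_0=(K_0/\vartheta)\ln T .$$

To each scale $R\ge R_0$ we associate

$$r=\frac{\sigma R}{100K_0},\qquad m=\Big\lceil\frac{300R}{\ln h_0}\Big\rceil,\qquad\beta=e^{13R},\qquad\tau=e^{14R}.$$

With $K=10^7K_0$, Eqs. (4) and (7) give

$$\gamma m\le r/100 .\tag{8}$$

An interval is *$R$-regular* if it has at most $T^6$ sites, has $A^+\le T^3$, and splits into a *core* with $B\le R$ and two *outer zones* with $A^+\le R$. The outer zones may be empty. Subintervals of a regular interval are regular.

A *barrier* is a curve joining the two exteriors that is an open path across the core and a dual path across each outer zone.

**Lemma 3.** *Let $I$ be $R$-regular with a nonempty core. Fields in the core are allowed to vanish.*

*(a) Conditionally on anything outside it, a time interval of length $\beta$ contains a barrier with probability at least $1-\exp(-e^R)$.*

*(b) Changing the boundary conditions at time distance at least $\beta$ from a monotone event changes its probability by at most $2\exp(-e^R)$.*

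*Proof.* By Lemma 2, each of the three required crossings occurs within a time $e^{2R}$ with probability at least $\frac12$ in the percolation models. These models are invariant under time translations. We choose the most likely unit time intervals for the endpoints next to the core. We then fix the endpoints exactly by forbidding deaths or bridges in these intervals, which by FKG costs a constant factor.

This yields two points $P,P'$ on the end lines of the core, inside a strip of height $5e^{2R}$. A barrier through them, contained in the strip, has conditional probability at least $\pi=e^{-9R}$. Stacking strips proves (a).

For (b), let $\phi^\pm_j$ be the measures with wired or free top, $j$ strips above an increasing event $E$. Define $\phi^*$ on the same rectangle as follows. Wire the top of the core together with the two line segments above $P$ and $P'$. Leave the top of the outer zones free, and delete the bridges from these zones to the two segments.

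Conditionally on the highest dual paths to $P$ and $P'$ in the top strip, $\phi_j^+$ is dominated by $\phi^*$ below that strip. Conditionally on the highest open path from $P$ to $P'$, $\phi_j^-$ dominates $\phi^*$ there. Hence

$$\phi_j^+(E)\le\pi\phi^*(E)+(1-\pi)\phi^+_{j-1}(E),\qquad\phi_j^-(E)\ge\pi\phi^*(E)+(1-\pi)\phi^-_{j-1}(E).$$

The difference $\phi_j^+(E)-\phi_j^-(E)$ therefore contracts by $1-\pi$ per strip. The bottom is treated in the same way. ∎

We call an interval *insulated* if each of its stretches with at least $\ell/4$ sites has $S^+\le-T^3$. By Chernoff's bound, this fails with probability at most $|I|^2e^{-cT^4}$.

**Lemma 4.** *Let $I$ be insulated, and let every $\ell$ consecutive sites of $I$ lie in one of the subintervals $I_j$. Then*

$$e^{-\epsilon(I)|W|}\le q\sum_j\phi^W_{I_j}(\mathcal V)+C|I||W|e^{-T^3}.\tag{9}$$

*In particular, if $|I|\le e^{T^2}$ and $X(I)>t+5\ln T$ with $0\le t\le T^2$, then some subinterval of at most $2\ell$ sites has $X>t$.*

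*Proof.* By Lemma 2, apart from the last term of (9), no stretch of $\ell/4$ sites has an open horizontal crossing. An open vertical crossing is then enclosed in some $I_j$ by two dual vertical crossings. Condition on the outermost ones. The region between them has free sides, and a possible outside connection from top to bottom changes probabilities by at most a factor $q$. This proves (9).

For the last claim, suppose that all intervals of $2\ell$ sites have $X\le t$. Use them as the $I_j$, take $|W|=C\ell e^t$, and apply Lemma 1. The right side of (9) is then at most $\frac12$, so $X(I)\le t+5\ln T$. ∎

### D. Factorization of the gap

A *cell* of scale $R$ consists of a centre $x$ and two *flanks*. Each flank is made of an inner and an outer *quarter*. A quarter has $m$ sites, each taken with its bond on the side of $x$.

A flank is *good* if

- both its quarters have $S^-\ge100R$,
- it has $B\le r$, and
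- all its fields are at least $e^{-R^2}$.

A cell is good if both flanks are good, and *bad* otherwise. This does not depend on $h_x$.

Two consequences will be used repeatedly. In an $R$-regular interval the centre of a good cell lies in the core. Also, if the centre of a good cell divides a stretch into two parts with $B\le R$, then the whole stretch has $B\le R$, whatever $h_x$ is.

Let $\mathcal L_s$ be the event that $(x-\frac12,s)$ is joined to the left exterior by a dual path to the left of line $x$. Define $\mathcal R_s$ similarly on the right. Let $\phi^0$ be the stationary measure with $h_x=0$, and put

$$w_{\rm l}=\phi^0(\mathcal L_0),\qquad w_{\rm r}=\phi^0(\mathcal R_0).$$

Under $\phi^0$ the two sides are independent. So $w_{\rm l}$ depends only on the disorder to the left of $x$, and $w_{\rm r}$ only on that to the right.

**Proposition 5.** *Let $I$ be $R$-regular and contain a good cell with centre $x$ and $h_x\le e^{-4r}$. Then*

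$$\epsilon(I)=h_xw_{\rm l}w_{\rm r}\,[1+O(h_xe^{3r}+T^{-1})].\tag{10}$$

*For $|W|=\tau/2$, the quantity $[1-\phi_I^W(\mathcal V)]/|W|$ equals $\epsilon(I)$ to the same relative accuracy.*

*Proof.* Write $h=h_x$, $b=e^{3r}$ and $\phi=\phi_I$.

By Lemma 3 we may switch between stationary and wired measures for monotone events. We may also confine the paths in $\mathcal L_s,\mathcal R_s$ to times within $\beta$ of $s$, since a path that meets a barrier can follow its dual part. The resulting additive errors are at most $\exp(-e^R/2)$. They are negligible compared with $\epsilon(I)\ge e^{-2T^3}$, and hence, by Step 3, compared with $w_{\rm l}w_{\rm r}$. We omit them.

*Step 1: screening.* Wire the times $\pm2\tau$. Let $U$ be the region formed by $x$ and the inner quarters at times $|s|>20b$. Let $E$ be a decreasing event that depends neither on $U$ nor on the deaths on line $x$. We claim that

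$$\phi(E)\le[1+O(hb+e^{-R})]\,\phi^0(E).\tag{11}$$

Condition on the outside of $U$. By Lemma 2, with probability $1-O(e^{-R})$ each half of $U$ has an open horizontal crossing at $20b<|s|<21b$ and an open vertical crossing in each inner quarter. These form two open arches, which enclose line $x$ for $|s|>21b$.

Given the innermost arches, the measure outside them dominates the measure $\phi^1$ in which deaths on line $x$ are forbidden for $|s|>21b$. Thus $\phi(E)\le[1+O(e^{-R})]\phi^1(E)$. Each remaining death on line $x$ multiplies the weight by a factor between $1$ and $q$, so $\phi^1(E)\le e^{42hb}\phi^0(E)$. This proves (11).

*Step 2: irregular passages.* Consider times $|s|\le\tau$. Let $\mathcal O=\mathcal O_{\rm l}\cap\mathcal O_{\rm r}$ be the event that each exterior is joined to the nearer side of the cell by a dual path outside the cell. Let $\mathcal B$ be the event that $\mathcal O$ occurs together with one of the following:

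(i) a dual path in the cell has time extent at least $b$;

(ii) both flanks have dual horizontal crossings, and some quarter has two such crossings containing points at time distance at least $6b$.

We claim that

$$\phi(\mathcal B)\le e^{-20R}\,w_{\rm l}w_{\rm r}.\tag{12}$$

Let $S_{\rm l},S_{\rm r}\le R^4$ be the values of $S^-$ on the two flanks, and condition on the outside of the cell. The cell has $B\le2r+\gamma$, so (i) has probability at most $\exp(-e^{r/2})$.

If (ii) holds and (i) does not, the two flank crossings and one quarter crossing lie in three disjoint rectangles of height at most $b+2$. There are $O(\tau^3)$ choices of these rectangles. Applying Lemma 2 to them in turn gives

$$\phi(\mathcal B)\le e^{-57R-S_{\rm l}-S_{\rm r}}\,\phi(\mathcal O).$$

By (11), $\phi(\mathcal O)\le2\phi^0(\mathcal O_{\rm l})\phi^0(\mathcal O_{\rm r})$.

For a comparison with $w_{\rm l}$, note that the left flank has $A^+\le S_{\rm l}+4\gamma m+2r$. By Lemma 2 and (8), in the upper percolation model it is cut within a time $e^{S_{\rm l}+R/2}$ with probability at least $\frac12$. Crossings of extent at least $b$ are negligible. Hence there are two unit time intervals that are joined by a dual crossing of the flank with probability at least $e^{-S_{\rm l}-R}$.

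By stationarity, the path in $\mathcal O_{\rm l}$ can be required to end in a prescribed unit interval at the cost of a factor $3\tau$. Gluing the two paths by FKG gives

$$w_{\rm l}\ge e^{-S_{\rm l}-16R}\phi^0(\mathcal O_{\rm l}).$$

The same holds on the right, and (12) follows.

*Step 3: upper bound.* Call a cut *short* if it stays within $3\beta$ of the time of its first passage through line $x$. Let $\rho$ be the intensity of deaths on line $x$ that are first passages of short cuts. By FKG, a time interval of length $\tau'$ contains none of them with probability at least $e^{-\rho\tau'}$.

If every time interval of length $\beta$ in a partition contains a barrier, then any cut yields a short one. Indeed, part of the cut runs between two consecutive barriers and can be completed along their dual parts. Lemma 1 therefore gives

$$|I|^2e^{-\epsilon\tau'}\ge e^{-\rho(\tau'+4\beta)}-\tau'\exp(-e^R).$$

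Choose $\tau'=T^2/\epsilon$, which exceeds $e^{100R}$ by (6). We obtain $\epsilon\le\rho\,[1+O(T^{-1})]$.

By the Mecke formula, $\rho\le h\,\phi(\mathcal C)$. Here $\mathcal C$ is the event that an added death at $(x,0)$ is the first passage of a short self-avoiding cut.

On $\mathcal C\setminus\mathcal B$ this cut crosses the left flank within time $b$ of zero. So all crossings of the left quarters occur at $|s|\le7b$. The cut also contains a crossing of the whole cell, of extent at most $2b$, so all crossings of all quarters occur at $|s|\le15b$. Every point of the cut in an inner quarter is linked, inside the cell, to a crossing of an outer quarter. Hence the cut avoids $U$.

Its last passage through line $x$ is either the added death or another death at a time $|s|\le20b$. Let stars denote paths avoiding $U$. A second use of the Mecke formula, with (11) and (12), gives

$$\begin{aligned}\phi(\mathcal C)&\le\phi(\mathcal B)+\phi(\mathcal L_0^*\cap\mathcal R_0^*)+h\int_{-20b}^{20b}\phi(\mathcal L_0^*\cap\mathcal R_s^*)\,ds\\&\le w_{\rm l}w_{\rm r}\,[1+O(hb+e^{-R})].\end{aligned}\tag{13}$$

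*Step 4: lower bound.* Let $W=[-\tau/4,\tau/4]$. Let $N$ count the deaths $(x,s)$, at distance at least $2\beta$ from the ends of $W$, for which $\mathcal L_s\cap\mathcal R_s$ occurs with confined paths. Each such death splits a cluster. The Mecke formula and the domination of $\phi$ by $\phi^0$ give

$$\langle N\rangle\ge(|W|-4\beta)\,h\,w_{\rm l}w_{\rm r}.$$

For pairs of deaths at time distance at most $8b$ we use (13). More distant pairs imply a translate of $\mathcal B$. Therefore

$$\langle N(N-1)\rangle\le|W|\,h^2\,(32b+\tau e^{-20R})\,w_{\rm l}w_{\rm r}.$$

By Lemma 1,

$$\epsilon|W|\ge1-\phi_I^W(\mathcal V)\ge\langle N\rangle-\langle N(N-1)\rangle.$$

Together with Step 3, this proves both claims. ∎

## III. Statistics of the rare regions

From now on $\nu$ denotes an absolute exponent. It may change from line to line, but it does not depend on $K_0$.

### A. Typical shape of a rare region

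A *box* is an interval of $n$ sites. Let $F(t)$ be the probability that a box has $X>t$.

In a box, let $J^*$ be the stretch that maximizes $S^+$. Let $R^*$ be the largest of $B(J^*)$ and the values of $A^+$ on the two remaining pieces.

For each scale we tile $\mathbb Z$ periodically with cells. At scale $R_0$ we have $r=r_0=(D/100)\ln T$. The centre $x$ of a good cell of this scale is a *handle* if $h_x\le e^{-4r_0}$, and a *deep handle* if $h_x\le e^{-40r_0}$. These conditions on $h_x$ have probabilities $T^{-0.04}$ and $T^{-0.4}$.

A box is *admissible* if

- it is insulated, with $A^+\le T^2$, $|J^*|\le T^2$ and $R^*\le R_0$;
- all its fields are at least $e^{-R_0^2}$;
- in $J^*$, any $T^{0.05}$ consecutive sites contain a handle, and any $T^{0.41}$ consecutive sites contain a deep handle.

**Proposition 6.** *For $T/2\le t\le9T$ and $0\le v\le T$,*

$$F(t)\le T^\nu e^{\vartheta v}F(t+v),\qquad\mathbb P(X>t,\ \text{box not admissible})\le T^{\nu-K_0/8}F(t).\tag{14}$$

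*Proof.* With probability $1-e^{-cT^2}$ the box is insulated and has $A^+\le T^2$ and $|J^*|\le T^2$. Since $F(10T)\ge e^{-CT}$ by (6), we may assume these properties. Then $R^*\le CT^2$.

*The tilted law.* Let $Q$ be the product law with density proportional to $\lambda^\vartheta h^{-\vartheta}$ relative to the disorder. Under $Q$ the sum $S^-$ has positive drift, and $Q(S^-(J)\le-a)\le Ce^{-\vartheta a}$ for every stretch $J$. By (7), a quarter has $S^-<100R$ with $Q$-probability at most $e^{50\vartheta R}h_0^{-\vartheta m/4}\le e^{-\vartheta R}$. A field is below $e^{-R^2}$ with $Q$-probability $e^{-(\kappa-\vartheta)R^2}$. Thus

$$Q(\text{a given cell is bad})\le e^{-\vartheta r/2}.\tag{15}$$

*Defects.* Fix $R=2^jR_0\le CT^2$ and consider boxes with $X>t$ and $R^*\le R$. A *defect* is a stretch $G$ of one of the following types:

1. $G\subset J^*$ and $S^-(G)<-R/2$;
2. $G$ lies outside $J^*$ and $S^+(G)>R/2$;
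3. $G$ is a site of $J^*$ with field below $e^{-R^2}$;
4. $G$ is a run of at least $(\ln T)^2$ bad cells in $J^*$.

We also allow any site of $J^*$ as a defect of type 0. We shall show that

$$\mathbb P(X>t,\ R^*\le R,\ \text{there is a defect of a given type})\le T^\nu e^{\vartheta v+14\kappa r}\,g\,F(t+v),\tag{16}$$

where $g=1$ for type 0 and $g=e^{-\vartheta R/4}$ for the other types.

*Replacement.* All good centres lie in $J^*$, and a defect meets at most two good cells. Let $\mathsf C$ and $\mathsf C'$ be the second good cells lying wholly to the left and to the right of $G$. Either may be missing, in which case it is omitted from the formulas below.

Let $\mathsf M$ be the stretch between them, extended to the end of the box if a cell is missing. It contains $G$ and at most four good cells. Put $J=\mathsf M\cap J^*$. Then

$$S^+(J)\ge0,\qquad A^+(\mathsf C\mathsf M\mathsf C')\le S^+(\mathsf C)+S^+(J)+S^+(\mathsf C')+2r.\tag{17}$$

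To see this, note that a good quarter rises by at least $100R$, while descents are at most $r$ in a good flank and at most $R$ in $J^*$. So the partial sums of $S^+$ in $\mathsf C$ and $J$ never fall more than $r$ below their value at the left end of $\mathsf C$. If $\mathsf C$ is missing, $J$ starts at the left end of $J^*$, where they are minimal. The right end is symmetric, and ascents outside $J^*$ are at most $R$. If both cells are present, $J$ contains a good cell, so $S^+(J)\ge0$ in that case too.

Multiply the centre fields of $\mathsf C,\mathsf C'$ by $e^{-4r}$. This increases $X$. Next, let $a$ be the integer part of $S^+(J)$, and replace $\mathsf M$ by a sequence $\mathsf M'$ of at most $CT^2$ sites, with their bonds, such that

$$B(\mathsf M')\le R/2,\qquad 0\le S^-(\mathsf M')-(a+v+4r+12\ln T)\le C.\tag{18}$$

The new chain is again $R$-regular. By Proposition 5 at the two centres, the replacement changes $X$ by

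$$X(\mathsf C\mathsf M'\mathsf C')-X(\mathsf C\mathsf M\mathsf C')+o(1).$$

By (6), (8), (17) and (18), the new chain has $X>t+v+5\ln T$.

*Comparison of probabilities.* Fix $a$ and the positions of $\mathsf M$, $J$ and $G$. There are at most $T^\nu$ choices. The event in (16) then implies two independent events:

- $\mathcal E_1$, outside $\mathsf M$: every replacement satisfying (18) gives $X>t+v+5\ln T$.
- $\mathcal E_2$, inside $\mathsf M$: $S^+(J)\ge a$, the stretch $G$ satisfies the condition of its type, and all but at most four cells in $J$ are bad.

Under $Q$, the first passage of $S^-$ above the level in (18) takes at most $CT^2$ steps, has bounded overshoot, and has no descent above $R/2$, with probability bounded away from zero. Hence, for some fixed length of $\mathsf M'$, the event (18) has $\mathbb P$-probability at least $T^{-\nu}e^{-\vartheta(a+v+4r)}$.

By (3), multiplying a field by $e^{-4r}$ is the same in law as conditioning it on an event of probability $e^{-4\kappa r}$. The new chain has at most $2n$ sites, so Lemma 4 gives

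$$\mathbb P(\mathcal E_1)\le T^\nu e^{\vartheta(a+v+4r)+8\kappa r}F(t+v).$$

Let $J$ contain $N$ full cells. Changing the measure on $J$ to $Q$ costs at most $Ce^{-\vartheta a+2\gamma\vartheta|J|}$, and $2\gamma|J|\le r(N+2)/10$ by (8). We separate the defect from the bad cells by the Cauchy–Schwarz inequality and use (15). This gives

$$\mathbb P(\mathcal E_2)\le T^\nu e^{-\vartheta a+2\vartheta r-\vartheta rN/8}\,g'.$$

The factor $g'$ depends on the type:

- For type 1, $g'=e^{-\vartheta R/4}$.
- For type 2, $G$ is disjoint from $J$ and has probability at most $Ce^{-\theta_+R/2}$. By (7) we may again take $g'=e^{-\vartheta R/4}$.
- For type 3, $g'=e^{-cR^2}$.
- For types 0 and 4, $g'=1$. In type 4 we have $N\ge(\ln T)^2$.

Multiplying the two estimates proves (16).

*Conclusion.* If $R/2<R^*\le R$, there is a defect of type 1 or 2. We sum (16) over $R>R_0$, using $14\kappa r\le\vartheta R/8$. At $R=R_0$ we have $e^{14\kappa r}=T^{0.14}$, and type 0 gives the first inequality in (14). Types 3 and 4 exclude very small fields and long runs of bad cells.

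It remains to produce the handles. Condition on everything except the centre fields. The event $X>t$ is favoured by small fields. By Harris's inequality, conditionally on $X>t$, any given $T^{0.045}$ good cells contain a handle except with probability $\exp(-T^{0.005})$. The same holds for deep handles among $T^{0.405}$ good cells. This completes the proof. ∎

### B. Droplets

On the infinite chain, take a maximal sequence of handles with successive distances at most $3\ell$. Extend it by $3\ell$ sites on both sides, and call the resulting interval a *droplet* if it has at most $7\ell$ sites. Let $f(t)$ be the density per site of droplets with $X>t$.

Suppose that an interval of at most $2\ell$ sites has $X>t\ge T/2$, and that the box centred on it is admissible. By (6) the interval meets $J^*$. All handles of the box lie in $J^*$, so they form one droplet, and this droplet contains the interval. Lemma 4 and Proposition 6 now give

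$$F(t)\le T^\nu F(t+5\ln T)\le T^\nu f(t)+T^{\nu-K_0/8}F(t).$$

Also $f(t)\le F(t)$. We fix $K_0$ so large that $F(t)\le T^\nu f(t)$ on $[T/2,9T]$, and that for $0.9T\le t\le8.5T$ and $0\le v\le T/2$,

$$f(t)\le T^\nu e^{\vartheta v}f(t+v),\qquad\mathbb P(X>t-10\ln T,\ \text{box not admissible})\le T^{-50}f(t).\tag{19}$$

We next split a droplet into two independent parts. Put

$$\Delta=T^{0.06},\qquad k=\lfloor T^{0.3}\rfloor,\qquad\eta=CT^{-0.01},$$

and fix a level $y\in[T/4,T/2]$. For a handle $x$ of a droplet $I$, let $Y(x)=-\ln(h_xw_{\rm l})$, computed in $I$.

Call the part of $I$ on one side of $x$ *proper* if it has at most $3\ell+T^2$ sites, has $A^+\le T^2$, and splits into an outer zone and a core adjacent to $x$, as in the definition of $R_0$-regularity. The handle $x$ is *marked* if both of the following hold.

**(L)** The left part is proper, $x$ is the first handle with $Y(x)>y$, and $Y(x)\le y+\Delta$.

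**(R)** The right part contains at least $k$ deep handles, and it is proper after the fields of the first $k$ of them are reset to $e^{-40r_0}$. The sum $\Gamma$ of $\ln(e^{-40r_0}/h)$ over these $k$ handles is at most $kR_0^2$.

Let $Z=-\ln w_{\rm r}$ after the reset. Apply Proposition 5 at $x$, and then restore the $k$ fields one at a time. Each restoration has error $O(T^{-0.37})$, so

$$|X(I)-Y(x)-Z-\Gamma|\le\eta.\tag{20}$$

Conversely, a droplet with $X>t\ge0.9T$ in an admissible box has a marked handle. Its parts are proper by admissibility. Let $x<x'$ be consecutive handles, with cells $\mathsf C,\mathsf C'$. We apply Proposition 5 to the interval from $\mathsf C$ to $\mathsf C'$, and to the interval from the left end of $I$ to $\mathsf C'$. With (6), this gives

$$Y(x')\le Y(x)+X(\mathsf C\cdots\mathsf C')+1\le Y(x)+\Delta.$$

In the same way, $Y\le\Delta$ at the first handle and $-\ln w_{\rm r}\le\Delta$ at the last one. So (L) holds at some handle $x$, and there $-\ln w_{\rm r}\ge T/3$. By (6), at least $T/R_0^3$ sites of $J^*$ lie to the right of $x$. They contain more than $k$ deep handles, and (R) holds.

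We include the goodness of each flank of $x$ in the condition on its own side, and the bound on $h_x$ in (L). Then (L) and (R) depend on disjoint sets of variables. Given the reset disorder, Eq. (3) shows that $\Gamma$ is a sum of $k$ independent exponential variables of rate $\kappa$. Denote its density by $g_k$.

Let $\mu_y$ be the distribution of $Y$ on the event (L), per site. It is supported on $[y,y+\Delta]$. Let $\Psi_0(t)$ be the probability that $Z>t$ and that (R) holds, apart from the bound on $\Gamma$. Put

$$\Psi(t)=\int_0^{kR_0^2}g_k(u)\,\Psi_0(t-u)\,du.$$

This function does not depend on $y$. Equations (19) and (20) give, for $0.9T\le t\le8.5T$,

$$\int\mu_y(dv)\,\Psi(t+\eta-v)\le f(t)\le(1+T^{-1})\int\mu_y(dv)\,\Psi(t-\eta-v).\tag{21}$$

### C. Power-law tail

The level $y$ in Eq. (21) is arbitrary, and this forces $f$ to be exponential.

**Lemma 7.** *Let $\varphi$ be bounded on an interval of length between $T$ and $8T$. Suppose that $|\varphi(t)-a(y)-b(t-y)|\le\zeta$ for all $t$ in this interval and all $y\in[T/4,T/2]$. Then $\varphi$ is within $O(\zeta)$ of an affine function.*

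*Proof.* For $0\le s\le T/4$ we have $\varphi(t+s)-\varphi(t)=e(s)+O(\zeta)$, where $e(s)=a(T/4+s)-a(T/4)$. So $e$ is bounded and additive up to $O(\zeta)$. Subtract a linear function so that $e(T/4)=0$, and let $M=\sup|e|$.

For $s\le T/8$ we have $2|e(s)|\le M+O(\zeta)$. For larger $s$ we have $|e(s)|\le|e(T/4-s)|+O(\zeta)$. Hence $M=O(\zeta)$. ∎

**Proposition 8.** *There are numbers $\alpha_T$ and $b_T$, with $\alpha_T\le\vartheta+o(1)$, such that*

$$\ln f(t)=b_T-\alpha_Tt+O(T^{-0.01}),\qquad2T\le t\le7T.\tag{22}$$

*Proof.* Since $\Psi$ is decreasing, Eqs. (19) and (21) give

$$\ln f(t)=\ln\mu_y(\mathbb R)+\ln\Psi(t-y)+O(\Delta),\qquad T\le t\le8T.$$

By Lemma 7, $\ln f$ is within $O(\Delta)$ of an affine function of slope $-\alpha$. By (19) and monotonicity, $-o(1)\le\alpha\le\vartheta+o(1)<\kappa$. Taking $y=T/4$, we see that $\tilde\Psi(t)=e^{\alpha t}\Psi(t)$ is within a factor $e^{C\Delta}$ of a constant $a$ on $[3T/4,31T/4]$.

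We now use $\Gamma$ to improve this. Write

$$\tilde\Psi(t)=\int_0^{kR_0^2}\tilde g(u)\,\tilde\Psi_0(t-u)\,du,\qquad\tilde\Psi_0(t)=\Big(\frac{\kappa}{\kappa-\alpha}\Big)^ke^{\alpha t}\Psi_0(t),$$

where $\tilde g$ is the Gamma density with shape $k$ and rate $\kappa-\alpha$. Let $u_*$ be its mode. Restricting the integral to $[u_*,u_*+1]$ gives

$$\tilde\Psi_0(t)\le C\sqrt k\,\tilde\Psi(t+u_*)\le ae^{C\Delta},\qquad T\le t\le7T.$$

So the range $|u-u_*|>\Delta\sqrt k$ contributes at most $ae^{C\Delta-c\Delta^2}$, which is negligible. For $|u-u_*|\le2\Delta\sqrt k$ we have $|(\ln\tilde g)'(u)|\le C\Delta/\sqrt k$. Consequently, for $3T/2\le t\le27T/4$ and $|v|\le\Delta+1$,

$$\tilde\Psi(t+v)=\tilde\Psi(t)\,[1+O(\Delta^2/\sqrt k)],\qquad\Delta^2/\sqrt k=O(T^{-0.03}).$$

Inserting this into (21) yields

$$f(t)=\Psi(t-y)\int e^{\alpha(v-y)}\mu_y(dv)\,[1+O(T^{-0.01})],\qquad2T\le t\le7T.$$

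A second application of Lemma 7 gives (22), with $\alpha_T=\alpha+o(1)$. ∎

## IV. Distribution of the first gap

### A. Random quantum Potts chain

Let $3T\le t\le7T$ and $e^{\sqrt T}\le L\le\exp(T^{3/2})$, and assume that $Lf(t)\le\sqrt T$. We first show that

$$\mathbb P(\epsilon_L<e^{-t})=\big(1-e^{-Lf(t)}\big)\,[1+O(T^{-0.01})].\tag{23}$$

Regard the chain as part of $\mathbb Z$, and put $t'=t-10\ln T$. We discard three events:

- the chain is not insulated;
- some box meeting the chain has $X>t'$ and is not admissible;
- some box containing an end of the chain has $X>t'$.

By (14) and (19), their total probability is at most $T^{-2}Lf(t)$.

If a droplet in the chain has $X>t$, then $\epsilon_L<e^{-t}$ by Lemma 1.

Conversely, suppose that all droplets in the chain have $X\le t-3\eta$. Every interval of $2\ell$ sites either has $X\le t'$ or lies in an $R_0$-regular droplet. We apply (9) to this cover, taking for $|W|$ the multiple of $e^{14R_0}/2$ nearest to $T^2e^t$.

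By Proposition 5 and submultiplicativity, each droplet contributes at most $\exp[-(1+\eta)T^2]$, if the constant in $\eta$ is large enough. By Lemma 1, each other interval contributes at most $q^{2\ell}\exp(-T^{12}/2)$. Since $\ln L\ll\eta T^2$, it follows that $\epsilon_L\ge e^{-t}$.

By (22), the shift by $3\eta$ changes $f$ only by a factor $1+O(T^{-0.01})$. It remains to count droplets.

Divide the chain into disjoint boxes, and ignore droplets within $8\ell$ of their ends. This loses a fraction $O(1/T)$ of the density and makes the boxes independent. An admissible box contains at most one droplet. So, by (19), each box contains a droplet with $X>t$ with probability $nf(t)[1+O(1/T)]$. This proves (23).

The left side of (23) does not depend on $T$. Apply it at the scales $T$ and $2T$, with the same length $L=\lceil e^{\sqrt{2T}}\rceil$. Here $Lf(t)\le1$, because (6) gives

$$f(t)\le F(t)\le T^\nu e^{-\theta_+t}.\tag{24}$$

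The functions $f$ at the two scales therefore agree on $[6T,7T]$ up to a factor $1+O(T^{-0.01})$. By (22),

$$\alpha_{2T}-\alpha_T=O(T^{-1.01}),\qquad b_{2T}-b_T=O(T^{-0.01}).$$

These differences are summable along $T=2^j$. Hence there are constants $\theta$ and $c_0>0$ such that, along this sequence,

$$f(t)=c_0e^{-\theta t}\,[1+O(T^{-0.01})],\qquad3T\le t\le7T.$$

Equation (24) and Proposition 8 give $\theta_+\le\theta\le\vartheta$.

Put $z=1/\theta$, $u_0=c_0^{\,z}$ and $u=u_0L^ze^{-t}$, so that $Lc_0e^{-\theta t}=u^{1/z}$. The intervals $[3T,7T]$ with $T=2^j$ cover all large $t$. Equation (23), with $T$ of order $\ln L$, thus gives (5) in the range

$$(\ln L)^{-1}\le u^{1/z}\le(\ln L)^{1/3}.$$

Outside this range (5) follows by monotonicity. Restoring the energy unit $h_0$ changes only $u_0$. The theorem is proved. ∎

### B. Randomly dimerized Heisenberg chain

Consider the open spin-$\frac12$ antiferromagnet

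$$H_{\rm H}=\sum_{j=1}^{2L-1}J_j\,\vec S_j\cdot\vec S_{j+1},\qquad J_{2i-1}=h_i,\quad J_{2i}=\lambda_i .$$

Up to an additive constant, $H_{\rm H}=-\frac12\sum_jJ_je_j$, where $e_j$ is twice the singlet projector on bond $j$. For $q=4$, Eq. (2) has the same form with $e_{2i-1}=2\Pi_i$ and $e_{2i}=2\delta(s_i,s_{i+1})$.

In both representations, the trace of a product of the $e_j$ equals 2 raised to the number of loops in the associated diagram [13,19]. The two Hamiltonians therefore have the same spectrum up to a shift, for every realization of the disorder.

**Corollary.** *If (4) holds with $q=4$, then the gap of $H_{\rm H}$ obeys the limit law (5), with the same $z$ and $u_0$ as the four-state Potts chain.*

## V. Discussion

We have proved the Fréchet law of Ref. [3], including the pure power $L^z$, for the exact many-body gap of interacting chains. The proof replaces the RG picture of independent effective spins by three statements:

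- The gap of a rare region factorizes at a small transverse field that lies in a well-ordered neighbourhood.
- Such sites are abundant in the rare regions that determine the gap.
- A rare region can be cut at an arbitrary level, which forces its gap to have a power-law tail.

The Ising solution enters only through bounds that lose a constant factor per site. The corollary shows that the law also holds in a chain with a continuous symmetry.

The result has definite limits. The constant $K$ is large and has not been optimized. At fixed $D$ the theorem therefore reaches neither the neighbourhood of the critical point nor the value $h_0=3$ simulated in Ref. [3]. We bound $z$ but do not compute it, and we treat only the first gap. Planarity is essential in Lemma 3 and Proposition 5, so the argument does not cover ladders or higher dimensions.
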